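\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrQ}{\mathscr{Q}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\ran}{\mathfrak{R}}
\newcommand{\hatA}{\hat{A}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
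\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\title{Virtual levels of operators in Banach spaces:\\
a short proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boussa\"\i d and Comech characterized virtual levels of closed operators
in Banach spaces in three ways: {\it (1)} by the existence of virtual
states; {\it (2)} by the failure of the limiting absorption principle;
{\it (3)} by the bifurcation of eigenvalues under small perturbations.
We give a short, self-contained proof, based on one Neumann series and on
an explicit regularizing operator of minimal rank.

For the weak, strong, and uniform operator topologies, the results are
obtained in full. For the weak$^*$ operator topology, three of the
original assertions are false as stated. We give counterexamples, and prove
these assertions under the continuity hypothesis that the original argument
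uses tacitly.
\end{abstract}

\section{Introduction}

A potential well that only just fails to bind a particle still leaves a
trace at the edge of the continuous spectrum. This trace is called a
\emph{virtual level}. In the model case of $H=-\partial_x^2$ in $L^2(\R)$
and $z_0=0$, it can be detected in three ways:

\smallskip
\noindent{\it (P1)\; There is a virtual state: the constant function solves
$(H-z_0)\Psi=0$ and lies in a space slightly larger than $L^2$.}

\noindent{\it (P2)\; The limiting absorption principle (LAP) fails: even
between weighted spaces, $(H-z)^{-1}$ blows up as $z\to z_0$.}

\noindent{\it (P3)\; An attractive potential, however weak, creates an
eigenvalue near $z_0$.}
\smallskip

For Schr\"odinger operators, the links between these properties were
studied by Birman \cite{Bi}, Simon \cite{Si}, Jensen and Kato \cite{JK},
and Jensen and Nenciu \cite{JN}, among many others; for the LAP in weighted
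spaces, see Agmon \cite{Ag}. Faupin and Frantz \cite{FF} characterized
spectral singularities of nonselfadjoint operators in Hilbert spaces in a
related way. The general theory, for a closed operator in a Banach space
and at any boundary point of its spectrum that lies in the essential
spectrum, is due to Boussa\"\i d and Comech \cite{BC}. It is surveyed in
\cite{BC2} and applied to higher order operators in \cite{CP}. Their main
result, the equivalence of {\it (P1)--(P3)}, consists of Theorems 2.5,
2.13, and 2.16 of \cite{BC}. These correspond to
Theorems~\ref{theorem-lap}, \ref{theorem-m}, and~\ref{theorem-b} below.

The proof in \cite{BC}, the only one we know in this generality, goes
through a dozen auxiliary lemmas. It uses the convergence of inverses and
of spectral radii of compact operators, Riesz projections, the openness of
the set of regularizing operators, a comparison of kernels of adjoint
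operators, and a perturbation argument that removes Jordan blocks. The
following three observations make all of these unnecessary.

\smallskip
\noindent$\bullet$ \emph{The error has a small square.}
The Birman--Schwinger operator converges only strongly, but the square of
the error tends to zero in norm. A Neumann series then bounds the perturbed
resolvent, and a single identity turns this bound into convergence, in all
four topologies at once (Lemma~\ref{lemma-key}).

\smallskip
\noindent$\bullet$ \emph{A minimal regularizing operator can be written down.}
On the range of the limiting resolvent, the operator has index zero. Any map
that sends its kernel bijectively onto a complement of its range restores the
LAP. The absence of Jordan blocks then follows by counting dimensions.

\smallskip
\noindent$\bullet$ \emph{Bifurcation is a statement about one determinant.}
It suffices to restrict the Birman--Schwinger operator to the range of a
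finite rank regularizing operator.

\smallskip
The devices themselves are classical. The estimate of the square comes from
the theory of collectively compact operators of Anselone and Palmer
\cite{AP,An}. Pairing a kernel with a cokernel is the standard way of
setting up a Grushin problem; see \cite{SZ}. Lemma~\ref{lemma-limit} is a
variant of \cite[Lemma 2.4]{BC}, which abstracts \cite[Lemma 2.4]{JK}. The
framework is that of \cite{BC}, and so are the short arguments for
Theorem~\ref{theorem-lap}~(1), Theorem~\ref{theorem-m}~(2), and
Lemma~\ref{lemma-discrete}, and the final eigenvector computation in
Theorem~\ref{theorem-b}. No result of \cite{BC} is used.

One correction is needed. In \cite[Lemma A.3]{BC}, a relatively compact
operator is interchanged with a weak$^*$ limit. This is not always
legitimate, and in the weak$^*$ case Theorem 2.5~(2) and
Theorem 2.13~(3),~(4) of \cite{BC} are false as stated; see
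Section~\ref{sect-star}. For these three assertions, in the weak$^*$ case
only, we assume that the interchange is valid. This is automatic when the
target space is reflexive, for example a weighted $L^2$ space. Every other
assertion of the three theorems is proved with no added hypothesis.

\subsection{Notations}

All Banach spaces are complex. The bounded operators and the bounded finite
rank operators from $\bfE$ to $\bfF$ form the spaces $\scrB(\bfE,\bfF)$ and
$\scrB_{00}(\bfE,\bfF)$. We write $\dom(T)$ and $\ran(T)$ for the domain and
the range of $T$, and $\frakL(T)=\bigcup_k\ker T^k$. The resolvent set
$\rho(T)=\C\setminus\sigma(T)$ consists of those $z$ for which $T-z$ is
bijective with bounded inverse. The point spectrum is
$\sigma_{\rm p}(T)$. The discrete spectrum $\sigma_{\rm d}(T)$ consists of the
isolated points $z$ of $\sigma(T)$ at which $T-z$ is Fredholm, and
$\sigma_{\rm ess}(T)=\sigma(T)\setminus\sigma_{\rm d}(T)$. Finally,
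$\sigma_{{\rm ess},1}(T)$ is the set of $z$ at which $T-z$ is not
semi-Fredholm.

We use the Riesz theory of a compact operator $K$: for $\lambda\ne0$, the
spaces $\ker(\lambda-K)^k$ are finite-dimensional and eventually independent
of $k$, and the codimension of $\ran(\lambda-K)$ equals
$\dim\ker(\lambda-K)$. In particular, $\lambda-K$ is invertible if it is
injective.

\section{Virtual levels and virtual states}

\subsection{Setting and definitions}

Let $\bfE\hookrightarrow\bfX\hookrightarrow\bfF$ be continuous embeddings of
Banach spaces. They need not be dense, and we omit them from formulas. Let
$A$ be a closed operator in $\bfX$, let $\varOmega\subset\rho(A)$, and let
$z_0\in\sigma_{\rm ess}(A)\cap\partial\varOmega$. Limits in $z$ are taken as
$z\to z_0$, $z\in\varOmega$, and
$\varOmega_\delta=\{z\in\varOmega:\,|z-z_0|<\delta\}$. Let $\tau$ be either
the weak topology of $\bfF$ or its weak$^*$ topology with respect to a fixed
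pre-dual.

\begin{assumption}
$A$ extends to an operator $\hatA$ in $\bfF$ whose graph is $\tau$-closed.
\end{assumption}

This holds under \cite[Assumption 1]{BC}, with $\hatA$ the closure of $A$ in
$\bfF$. The space $\bfD=\dom(\hatA)$ is a Banach space with the norm
$\norm{\Psi}_\bfF+\norm{\hatA\Psi}_\bfF$. An operator $B$ is
\emph{$\hatA$-bounded} or \emph{$\hatA$-compact} if it is, respectively,
bounded or compact from $\bfD$ to $\bfE$. We consider $A+B$ on $\dom(A)$ and
set
\[
R_B(z)=(A+B-z)^{-1}\big|_{\bfE}:\ \bfE\to\bfF,\qquad z\in\rho(A+B).
\]
For $B=0$ we write $R(z)$.

\begin{definition}[Virtual levels \cite{BC}]\label{def-virtual}
An $\hatA$-compact operator $B$ is \emph{regularizing}, written
$B\in\scrQ$, if $\varOmega_\delta\subset\rho(A+B)$ for some $\delta>0$ and
there is $R_B(z_0)\in\scrB(\bfE,\bfF)$ such that
$R_B(z)\phi\to R_B(z_0)\phi$ in $\tau$ for all $\phi\in\bfE$.
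The \emph{LAP holds} for $A$ if $0\in\scrQ$. The point $z_0$ is a
\emph{virtual level} if $0\notin\scrQ$ but $\scrQ$ contains an element of
$\scrB_{00}(\bfF,\bfE)$. The least rank of such an element is the
\emph{rank} of the virtual level.
\end{definition}

The set $\scrQ$ in \cite[Definition 2.8]{BC} is subject to one more
condition. This makes no difference; see Remark~\ref{remark-q}.

\subsection{The resolvent and its limit}

The first lemma collects standard facts. Part (1) is contained in
\cite[Theorem IV.1.11]{Ka}, and Part (2) is the Birman--Schwinger principle.

\begin{lemma}\label{lemma-bs}
Let $B$ be $\hatA$-compact and let $z\in\rho(A+B)$.
\begin{enumerate}
\item $(A+B-z)^{-1}\in\scrB(\bfX,\bfD)$, and, with $c$ independent of $z$,
\begin{equation}\label{graph}
\norm{R_B(z)}_{\bfE\to\bfD}\le
c+c\,(1+|z|)\norm{R_B(z)}_{\bfE\to\bfF}.
\end{equation}
\item Let $C$ be $\hatA$-bounded and put $L(z)=(C-B)R_B(z)$. If $I+L(z)$ is
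invertible in $\bfE$, then $z\in\rho(A+C)$. Whenever $z\in\rho(A+C)$,
\begin{equation}\label{second}
R_C(z)\big(I+L(z)\big)=R_B(z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the estimate
$\norm{\Psi}_\bfD\le c'(\norm{\Psi}_\bfF+\norm{(\hatA+B)\Psi}_\bfF)$.
If this estimate failed, there would be $\Psi_j$ with
$\norm{\Psi_j}_\bfD=1$ such that $\Psi_j\to0$ and $(\hatA+B)\Psi_j\to0$ in
$\bfF$. Along a subsequence $B\Psi_j$ converges, hence so does $\hatA\Psi_j$.
The latter limit is zero since $\hatA$ is closed, a contradiction.

For Part (2), let $G=(C-B)(A+B-z)^{-1}\in\scrB(\bfX,\bfE)$, so that
$G|_\bfE=L(z)$ and
\[
(A+C-z)(A+B-z)^{-1}=I+G\quad\text{on }\bfX.
\]
This gives \eqref{second}. If $I+L(z)$ is invertible, then
$I-(I+L(z))^{-1}G$ is a bounded two-sided inverse of $I+G$ in $\bfX$, so
$z\in\rho(A+C)$.
\end{proof}

\begin{lemma}\label{lemma-limit}
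Let $B\in\scrQ$.
\begin{enumerate}
\item $R_B(z)$ is bounded in $\scrB(\bfE,\bfD)$ uniformly in
$z\in\varOmega_\delta$, for some $\delta>0$.
\item $BR_B(z)$ converges strongly to a compact operator $K_B$ in $\bfE$.
Moreover, $R_B(z_0)\in\scrB(\bfE,\bfD)$ and
\begin{equation}\label{inverse}
(\hatA-z_0)R_B(z_0)=I-K_B.
\end{equation}
\item If $R_B(z)$ converges in the weak operator topology, then
$CR_B(z)\to CR_B(z_0)$ strongly for every $\hatA$-compact $C$. In
particular, $K_B=BR_B(z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem, $\norm{R_B(z_j)}_{\bfE\to\bfF}$ is bounded
along every sequence $z_j\to z_0$. With \eqref{graph}, this gives Part (1).

Consequently, the operators $BR_B(z)$, $z\in\varOmega_\delta$, map the unit
ball of $\bfE$ into one compact set. Fix $\phi\in\bfE$, and let $k$ be the
limit of $BR_B(z)\phi$ along some sequence tending to $z_0$. Pass to the
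limit along this sequence in
\begin{equation}\label{equation}
\hatA R_B(z)\phi=\phi+zR_B(z)\phi-BR_B(z)\phi.
\end{equation}
The graph of $\hatA$ is $\tau$-closed, so $R_B(z_0)\phi\in\bfD$ and
$(\hatA-z_0)R_B(z_0)\phi=\phi-k$. Thus $k$ does not depend on the sequence,
and Part (2) follows.

In Part (3), formula \eqref{equation} shows that both $R_B(z)\phi$ and
$\hatA R_B(z)\phi$ converge weakly in $\bfF$. Hence
$R_B(z)\phi\to R_B(z_0)\phi$ weakly in $\bfD$, which is a closed subspace of
$\bfF\times\bfF$. A compact operator maps weakly convergent sequences to
norm convergent ones.
\end{proof}

\subsection{Perturbations of the limiting absorption principle}

All three theorems rest on the following lemma.

\begin{lemma}\label{lemma-key}
Let $B\in\scrQ$, let $C$ be $\hatA$-compact, and assume that
$L(z)=(C-B)R_B(z)$ converges strongly to an operator $L$ in $\bfE$.
\begin{enumerate}
\item If $I+L$ is injective, then it is invertible, and $R_C(z)$ exists and
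is uniformly bounded in $\scrB(\bfE,\bfF)$ on some $\varOmega_\delta$.
\item If $R_C(z)$ exists and is uniformly bounded on some
$\varOmega_\delta$, then $R_C(z)(I+L)-R_B(z)\to0$ strongly. The convergence
is in norm if $L(z)\to L$ in norm.
\end{enumerate}
In particular, if $I+L$ is injective, then $C\in\scrQ$ and
$R_C(z_0)=R_B(z_0)(I+L)^{-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-limit}~(1), for $z$ near $z_0$ the operators $L(z)$ map
the unit ball into one compact set. So $L$ is compact, and $I+L$ is
invertible if it is injective. In that case write
\[
I+L(z)=\big(I+T(z)\big)(I+L),\qquad T(z)=(L(z)-L)(I+L)^{-1}.
\]
The operators $T(z)$ are uniformly bounded and tend to zero strongly, hence
uniformly on compact sets. They also map the unit ball into one compact set.
Therefore
\[
\norm{T(z)^2}\to0.
\]
By the Neumann series, $(I+T(z))^{-1}=(I-T(z))(I-T(z)^2)^{-1}$ exists and is
uniformly bounded near $z_0$. Now Part (1) follows from
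Lemma~\ref{lemma-bs}~(2). Part (2) is immediate from \eqref{second},
rewritten as
\[
R_C(z)(I+L)-R_B(z)=R_C(z)\big(L-L(z)\big).\qedhere
\]
\end{proof}

\begin{theorem}[LAP and the homogeneous equation]\label{theorem-lap}
Assume that $R(z)\to R(z_0)$ in the weak$^*$, weak, strong, or uniform
operator topology of $\scrB(\bfE,\bfF)$. Let $B$ be $\hatA$-compact. Then
$K=BR(z_0)$ is compact, and the following holds.
\begin{enumerate}
\item For $\lambda\ne0$ and $k\in\N$, the operator $R(z_0)$ defines
isomorphisms
\begin{align*}
\ker(\lambda-K)&\cong
\{\Psi\in\ran(R(z_0)):\ (\hatA-\lambda^{-1}B-z_0)\Psi=0\},\\
\ker(\lambda-K)^k&\cong\ker(\lambda-R(z_0)B)^k.
\end{align*}
These spaces are finite-dimensional and independent of $k$ for large $k$.
\item Statements (a)--(c) below are equivalent. So are all five statements,
provided that in the weak$^*$ case $BR(z)\to BR(z_0)$ strongly.
\begin{enumerate}
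\item The equation $(\hatA+B-z_0)\Psi=0$ has no nonzero solution in
$\ran(R(z_0))$.
\item $-1\notin\sigma(BR(z_0))$.
\item $-1\notin\sigma_{\rm p}(R(z_0)B)$.
\item $R_B(z)$ exists on some $\varOmega_\delta$ and converges in the same
topology as $R(z)$.
\item $R_B(z)$ exists and is uniformly bounded in $\scrB(\bfE,\bfF)$ on some
$\varOmega_\delta$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lemma-limit}~(2), applied to the zero perturbation, gives
$R(z_0)\in\scrB(\bfE,\bfD)$ and $(\hatA-z_0)R(z_0)=I$. So $K$ is compact and
$R(z_0)$ is injective. We have
\[
(\hatA-\lambda^{-1}B-z_0)R(z_0)=I-\lambda^{-1}K,\qquad
(\lambda-R(z_0)B)^kR(z_0)=R(z_0)(\lambda-K)^k,
\]
and expanding the power shows that
$\ker(\lambda-R(z_0)B)^k\subset\ran(R(z_0))$. This proves Part (1). Taking
$\lambda=-1$, we obtain the equivalence of (a), (b), and (c).

Next, $BR(z)\to K$ strongly, by Lemma~\ref{lemma-limit}~(3) or, in the
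weak$^*$ case, by hypothesis. In the uniform case this convergence is in
norm, because $\hatA(R(z)-R(z_0))=zR(z)-z_0R(z_0)$. We apply
Lemma~\ref{lemma-key} with $(0,B)$ in place of $(B,C)$, so that $L=K$.

If (b) holds, the lemma gives $R_B(z)-R(z)(I+K)^{-1}\to0$ strongly, and in
norm in the uniform case. This is (d). Statement (d) implies (e) by
Lemma~\ref{lemma-limit}~(1). If (e) holds and $(I+K)\phi=0$, then
$R(z)\phi\to0$ by Lemma~\ref{lemma-key}~(2). Hence $R(z_0)\phi=0$ and
$\phi=0$, which gives (b).
\end{proof}

\subsection{The space of virtual states}

\begin{theorem}[Virtual states and the rank]\label{theorem-m}
Let $B\in\scrQ$, let $r=\min\{\rank C:\,C\in\scrQ\}$, and define the
\emph{space of virtual states} by
\[
\frakM=\{\Psi\in\ran(R_B(z_0)):\ (\hatA-z_0)\Psi=0\}.
\]
\begin{enumerate}
\item Neither $\ran(R_B(z_0))$ nor $\frakM$ depends on $B\in\scrQ$.
\item $\bfE\cap\ker(A-z_0)\subset\frakM$.
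\end{enumerate}
If $R_B(z)$ converges only in the weak$^*$ operator topology, assume in the
next two parts that $BR_B(z)\to BR_B(z_0)$ strongly.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\dim\frakM=r\le\dim\frakL(I-BR_B(z_0))<\infty$, and the minimum $r$
is attained by an element of $\scrB_{00}(\bfF,\bfE)$.
\item If $\rank B=r$, then $\ker(I-BR_B(z_0))=\frakL(I-BR_B(z_0))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C\in\scrQ$ and $\phi\in\bfE$. By \eqref{second} with $B$ and $C$
interchanged, $R_C(z)\phi=R_B(z)\phi_z$, where
$\phi_z=\phi+(B-C)R_C(z)\phi$. By Lemma~\ref{lemma-limit}~(1), $\phi_z$
converges in $\bfE$ to some $\phi'$ along a sequence tending to $z_0$. Then
$R_C(z_0)\phi=R_B(z_0)\phi'$, and Part (1) follows by symmetry.

If $\phi\in\bfE\cap\ker(A-z_0)$, then $\phi=R_B(z)(B\phi+(z_0-z)\phi)$. In
the limit, $\phi=R_B(z_0)B\phi$, which proves Part (2).

For any $C\in\scrQ$, Part (1) and \eqref{inverse} give
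$\frakM=R_C(z_0)\ker(I-K_C)$. Also,
$\frakL(I-K_C)\subset\ran(K_C)\subset\overline{\ran(C)}$. Hence
\begin{equation}\label{chain}
\dim\frakM\le\dim\ker(I-K_C)\le\dim\frakL(I-K_C)\le\rank C,
\qquad C\in\scrQ.
\end{equation}
In particular, $m:=\dim\frakM\le r$.

In Parts (3) and (4) we have $K_B=BR_B(z_0)$, by
Lemma~\ref{lemma-limit}~(3) or by hypothesis. Then \eqref{inverse} reads
$(\hatA+B-z_0)R_B(z_0)=I$, so $R_B(z_0)$ is injective and
$\dim\ker(I-K_B)=m$. Therefore
\[
\bfE=\ran(I-K_B)\oplus\bfN,\qquad\dim\bfN=m.
\]
The $\tau$-continuous functionals separate the points of $\bfF$. So there is
a $\tau$-continuous linear map $C:\bfF\to\bfN$ that is injective on
$\frakM$. It belongs to $\scrB_{00}(\bfF,\bfE)$ and has rank $m$.

We claim that $C\in\scrQ$. The operators $(C-B)R_B(z)$ converge strongly to
$L=CR_B(z_0)-K_B$, so by Lemma~\ref{lemma-key} it is enough to show that
$I+L$ is injective. Suppose that
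\[
(I-K_B)\phi+CR_B(z_0)\phi=0.
\]
The two terms lie in complementary subspaces, so both vanish. Thus
$R_B(z_0)\phi$ belongs to $\frakM$ and is annihilated by $C$. It is therefore
zero, and $\phi=0$.

This proves that $r=m$. The remaining assertions follow from \eqref{chain}
applied to $B$: if $\rank B=r$, all the inequalities there are equalities.
\end{proof}

\subsection{Bifurcation of eigenvalues}

To tell discrete eigenvalues from other eigenvalues, we need a textbook fact
\cite[Theorem IV.5.26 and \S IV.5.6]{Ka}. For a closed operator $T$, the set
$\C\setminus\sigma_{{\rm ess},1}(T)$ is open and is unchanged by $T$-compact
perturbations. If a connected component $U$ of this set meets $\rho(T)$, then
$\sigma(T)\cap U\subset\sigma_{\rm d}(T)$.

\begin{lemma}\label{lemma-discrete}
Let $B$ be $\hatA$-bounded and of finite rank, and let $U$ be a component of
$\C\setminus\sigma_{{\rm ess},1}(A)$ that meets $\varOmega$. Then
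$\sigma(A+\zeta B)\cap U\subset\sigma_{\rm d}(A+\zeta B)$ for all $\zeta$
outside a finite subset of $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $w\in U\cap\varOmega$. Since $BR(w)$ has finite rank, $I+\zeta BR(w)$ is
invertible except for finitely many nonzero $\zeta$. For all other $\zeta$,
Lemma~\ref{lemma-bs}~(2) gives $w\in\rho(A+\zeta B)$, and the fact above
applies.
\end{proof}

\begin{remark}\label{remark-q}
In \cite{BC}, elements $B$ of $\scrQ$ must also satisfy
$\varOmega\cap\sigma_{\rm ess}(A+B)=\emptyset$. Imposing this condition does
not change $r$. Indeed, the proof of Theorem~\ref{theorem-m} shows that
$\zeta C\in\scrQ$ for every $\zeta\ne0$. There are at most countably many
components $U$, so by Lemma~\ref{lemma-discrete} all but countably many of
the operators $\zeta C$ satisfy the condition.
\end{remark}

\begin{theorem}[Virtual levels and eigenvalues]\label{theorem-b}\leavevmode
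\begin{enumerate}
\item Let $B_j$ be $\hatA$-bounded, with $\norm{B_j}_{\bfD\to\bfE}\to0$. If
$z_j\in\sigma(A+B_j)\cap\varOmega$ and $z_j\to z_0$, then
$\norm{R(z_j)}_{\bfE\to\bfF}\to\infty$.
\item Let $z_0$ be a virtual level, and let
$B\in\scrQ\cap\scrB_{00}(\bfF,\bfE)$. There are $\delta>0$ and a function
$\zeta:\varOmega_\delta\to\C$ with $\zeta(z)\to0$ such that
\[
z\in\sigma_{\rm p}(A+\zeta(z)B),\qquad z\in\varOmega_\delta.
\]
If $\varOmega$ lies in one component of
$\C\setminus\sigma_{{\rm ess},1}(A)$, then for small $\delta$ one may replace
$\sigma_{\rm p}$ by $\sigma_{\rm d}$.
\end{enumerate}
\end{theorem}

Part (2) applies to any sequence $z_j\to z_0$ in $\varOmega_\delta$, with
$\zeta_j=\zeta(z_j)$. Part (1) is slightly stronger than
\cite[Theorem 2.16~(1)]{BC}: it requires neither that $B_j$ be relatively
compact nor that $z_j$ be eigenvalues.

\begin{proof}
In Part (1), $I+B_jR(z_j)$ is not invertible, by Lemma~\ref{lemma-bs}~(2).
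Hence
\[
1\le\norm{B_j}_{\bfD\to\bfE}\norm{R(z_j)}_{\bfE\to\bfD},
\]
and the claim follows from \eqref{graph}.

For Part (2), apply Lemma~\ref{lemma-key} with $C=0$ and $L=-K_B$. Since
$0\notin\scrQ$, the operator $I-K_B$ has a nontrivial kernel. This kernel lies
in the finite-dimensional space $\ran(B)$, on which $BR_B(z)$ converges to
$K_B$. Therefore
\[
\det\Big(\big(I-BR_B(z)\big)\big|_{\ran(B)}\Big)\to0.
\]
Let $\lambda(z)$ be an eigenvalue of $BR_B(z)|_{\ran(B)}$ nearest to $1$.
Then $\lambda(z)\to1$, and for $z$ near $z_0$ we may set
$\zeta(z)=1-1/\lambda(z)$. If $u$ is a corresponding eigenvector, then
$\psi=R_B(z)u$ is a nonzero element of $\dom(A)$, and
\[
(A+\zeta(z)B-z)\psi=u-\lambda(z)^{-1}BR_B(z)u=0.
\]
The last assertion follows from Lemma~\ref{lemma-discrete}, since
$\zeta(z)\to0$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{theorem-m}~(3), the following are
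equivalent:

\smallskip
\noindent (P1)\; $\frakM\ne\{0\}$.

\noindent (P2)\; The LAP fails for $A$.

\noindent (P3)\; There are $B_j$ with $\norm{B_j}_{\bfD\to\bfE}\to0$ and
$z_j\in\sigma_{\rm p}(A+B_j)\cap\varOmega$ with $z_j\to z_0$.
\smallskip

\noindent When they hold, $z_0$ is a virtual level of rank $\dim\frakM$, and
$\norm{R(z)}_{\bfE\to\bfF}\to\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem-m}~(3), both (P1) and (P2) mean that $r\ge1$, and
then $z_0$ is a virtual level of rank $r$. In that case
Theorem~\ref{theorem-b}~(2) gives (P3) along every sequence tending to $z_0$
in some $\varOmega_\delta$, so $\norm{R(z)}\to\infty$ by
Theorem~\ref{theorem-b}~(1). Conversely, (P3) implies (P2) by
Theorem~\ref{theorem-b}~(1) and Lemma~\ref{lemma-limit}~(1).
\end{proof}

\section{The weak$^*$ operator topology}\label{sect-star}

The weak$^*$ provisos in Theorems~\ref{theorem-lap} and~\ref{theorem-m} hold
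whenever $B:\bfF\to\bfE$ is weak$^*$-to-weak continuous, because weak and
norm convergence agree on compact sets. We now show that they cannot be
omitted.

Let $\bfX=\bfF=\ell^1(\N_0)$, with pre-dual $c_0(\N_0)$ and standard basis
$(e_n)_{n\ge0}$. Let $A=\hatA=S$ be the shift $e_n\mapsto e_{n+1}$. It is
weak$^*$-continuous, so \cite[Assumption 1]{BC} holds, and its spectrum is the
closed unit disk. Take $z_0=1$ and $\varOmega=(1,2)$, and put
\[
s(u)=\sum_{n\ge0}u_n,\qquad
\Lambda_z=(1-z)(S-z)^{-1}=(z-1)\sum_{k\ge0}z^{-k-1}S^k.
\]
Then $\norm{\Lambda_z}\le1$, and each coordinate of $\Lambda_zu$ is at most
$(z-1)\norm{u}$ in absolute value. Thus
\begin{equation}\label{escape}
\Lambda_zu\to0\ \text{ weak}^*,\qquad\text{whereas}\qquad s(\Lambda_zu)=s(u).
\end{equation}
Let $\bfE_0=(S-1)\ell^1$, with the norm
$\norm{(S-1)u}_{\bfE_0}=\norm{u}_{\ell^1}$. On this space
\begin{equation}\label{on-e0}
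R(z)(S-1)u=u-\Lambda_zu\to u\ \text{ weak}^*,\qquad s\big(R(z)(S-1)u\big)=0.
\end{equation}

\begin{example}[Theorem~\ref{theorem-lap}~(2)]
Let $\bfE=\bfE_0$ and $f=(S-1)e_0$, so that $R(z_0)f=e_0$. Take $Bu=-s(u)f$.
By \eqref{on-e0}, $BR(z)=0$. Hence $R_B(z)=R(z)$, and (d) and (e) hold. But
$(S+B-1)e_0=0$, so (a) fails.

For the opposite implication, take $Bu=(s(u)-u_0)f$. The operator $BR(z_0)$
has range $\C f$ and annihilates $f$, so (b) holds. But $BR(z)f=-f/z$, and
therefore $R_B(z)f=\frac{z}{z-1}R(z)f$ is unbounded. So (e) fails.
\end{example}

\begin{example}[Theorem~\ref{theorem-m}~(3)]
Let $\bfE=\bfE_0\oplus\C e_0$ and $Bu=s(u)e_0$. Then $BR(z)$ vanishes on
$\bfE_0$, and $BR(z)e_0=e_0/(1-z)$. By Lemma~\ref{lemma-bs}~(2),
$\varOmega\subset\rho(A+B)$, $R_B(z)=R(z)$ on $\bfE_0$, and
\[
R_B(z)e_0=\frac{\Lambda_ze_0}{2-z}\to0\ \text{ weak}^*.
\]
Thus $B\in\scrQ$, while $\norm{R(z)e_0}=1/(z-1)$. So $z_0$ is a virtual level
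of rank one. It has no virtual states, because $S-1$ is injective on
$\ell^1$.
\end{example}

\begin{example}[Theorem~\ref{theorem-m}~(4)]
Let $\bfX=\bfF=\C^2\oplus\ell^1(\N_0,\C^2)$ and $A=I\oplus S$. Embed
$\bfE=\C^2$ by $a\mapsto(a,ae_0)$. Given a $2\times2$ matrix $P$, set
$B(a,u)=Pa+(I-P)s(u)\in\bfE$. By \eqref{escape}, $BR(z)=I/(1-z)$ and
\[
R_B(z)a=\frac{(a,\Lambda_z(ae_0))}{2-z}\to(a,0)\ \text{ weak}^*.
\]
Hence $B\in\scrQ$ and $\dim\frakM=2$, so $r=\rank B=2$ by \eqref{chain}. But
$BR_B(z_0)=P$, which may be a Jordan block with eigenvalue $1$.
\end{example}

\begin{remark}
With no proviso, one still has $r=\dim\ker(I-K_B)<\infty$ for every
$B\in\scrQ$. By \eqref{chain}, Theorem~\ref{theorem-m}~(4) then holds with
$K_B$ in place of $BR_B(z_0)$.

To see this, note that $\ran(I-K_B)=(\hatA-z_0)\ran(R_B(z_0))$ does not
depend on $B$. Neither does its codimension $n=\dim\ker(I-K_B)$, so $n\le r$
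by \eqref{chain}. Let $\bfN$ be a complement of this range, and choose
$J\in\scrB(\bfE,\bfN)$ injective on $\ker(I-K_B)$. Then $(JB-B)R_B(z)$
converges strongly to $L=JK_B-K_B$. If $(I+L)\phi=0$, then $K_B\phi=\phi$ and
$J\phi=0$, so $\phi=0$. By Lemma~\ref{lemma-key}, $JB\in\scrQ$, whence
$r\le n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators
and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}
(1975), 151--218.

\bibitem{An} P.~M. Anselone, \emph{Collectively compact operator
approximation theory and applications to integral equations},
Prentice-Hall, 1971.

\bibitem{AP} P.~M. Anselone and T.~W. Palmer, \emph{Spectral analysis of
collectively compact, strongly convergent operator sequences}, Pacific J.
Math. \textbf{25} (1968), 423--431.

\bibitem{Bi} M.~Sh. Birman, \emph{On the spectrum of singular boundary-value
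problems}, Mat. Sb. \textbf{55} (1961), 125--174.

\bibitem{BC} N.~Boussa\"\i d and A.~Comech, \emph{Virtual levels and virtual
states of linear operators in Banach spaces. Applications to Schr\"odinger
operators}, arXiv:2101.11979. Numbering refers to the version dated
3 February 2024.

\bibitem{BC2} N.~Boussa\"\i d and A.~Comech, \emph{Limiting absorption
principle and virtual levels of operators in Banach spaces},
arXiv:2109.07108.

\bibitem{CP} A.~Comech and H.~Pekmez, \emph{Virtual levels, virtual states,
and the limiting absorption principle for higher order differential operators
in 1D}, arXiv:2412.20712.

\bibitem{FF} J.~Faupin and N.~Frantz, \emph{Spectral decomposition of some
non-self-adjoint operators}, arXiv:2203.12406.

\bibitem{JK} A.~Jensen and T.~Kato, \emph{Spectral properties of
Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J.
\textbf{46} (1979), 583--611.

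\bibitem{JN} A.~Jensen and G.~Nenciu, \emph{A unified approach to resolvent
expansions at thresholds}, Rev. Math. Phys. \textbf{13} (2001), 717--754.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators},
Classics in Mathematics, Springer, 1995.

\bibitem{Si} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger
operators in one and two dimensions}, Ann. Physics \textbf{97} (1976),
279--288.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra
for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007),
2095--2141.

\end{thebibliography}
\end{document}
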